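\documentclass{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\irr}{irr}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{On the rainbow extremal problem for arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many edges can $k$ graphs on the same $n$ vertices have in total, if no copy of $H$ can be formed by taking at most one edge from each of them? This maximum, $\ex_k(n,H)$, was introduced by Keevash, Saks, Sudakov and Verstra\"ete. It has been studied mainly for color-critical and for bipartite graphs, and Chakraborti, Kim, Lee, Liu and Seo asked what happens for other graphs.

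We answer this for every graph $H$ and every fixed $k$. Every extremal multigraph is a blow-up of a bounded pattern. For large $n$, the number $\ex_k(n,H)$ is exactly a rational quadratic polynomial plus a periodic term, and an algorithm computes this formula from $H$ and $k$. We also prove a multicolor Erd\H{o}s--Stone--Simonovits theorem: every graph of chromatic number $r\ge3$ has a single threshold in $k$. Below it the extremal multigraph consists of $e(H)-1$ complete graphs. From it on, the extremal multigraphs are joins of $r-1$ parts, apart from boundedly many vertices.
\end{abstract}

\section{Introduction}

Many theorems in combinatorics have a colorful counterpart, in which one object is replaced by a collection and the desired structure may use at most one element of each member. B\'ar\'any's colorful Carath\'eodory theorem \cite{Bar} is a classical example. For collections of graphs there are colorful versions of Mantel's theorem \cite{ADGMS} and of Dirac's theorem \cite{JK}. These impose a condition on every graph in the collection. This paper is about the older problem, due to Keevash, Saks, Sudakov and Verstra\"ete \cite{KSSV}, in which only the total number of edges is prescribed.

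We use their terminology. A \emph{simple $k$-coloring} of a multigraph splits its edge multiset into $k$ simple graphs, the \emph{colors}. A copy of a simple graph $H$ is \emph{multicolored} if no two of its edges have the same color. The \emph{$k$-color Tur\'an number} $\ex_k(n,H)$ is the largest number of edges in an $n$-vertex multigraph that has a simple $k$-coloring without a multicolored $H$. Multigraphs attaining it are \emph{extremal}. We write $h=e(H)$, assume $k\ge h\geq 1$ as the problem is otherwise trivial, and put
\[
\pi_k(H)=\lim_{n\to\infty}\ex_k(n,H)\Big/\binom n2 .
\]

There are two obvious constructions: $h-1$ complete graphs, denoted by $(h-1)K_n$, and $k$ identical copies of an extremal $H$-free graph. It was conjectured in \cite{KSSV} that for large $n$ one of them is extremal whenever $H$ is \emph{color-critical}, that is, whenever deleting some edge lowers the chromatic number $r\ge 3$. This was proved there for cliques and for $r=3$. Chakraborti, Kim, Lee, Liu and Seo \cite{CKLLS} proved it for $r=4$ and for almost all color-critical graphs with $r\ge5$. Li, Ma and Zheng \cite{LMZ} proved it for $k\ge 2\frac{r-1}{r}(h-1)$. For bipartite $H$, fixed $k$ and large $n$, the first construction is extremal; see \cite{GM}.

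Much less is known about other graphs. The range $k\le h+\lfloor r/2\rfloor-1$ is treated in \cite{LMZ}. It was shown in \cite{CKLLS} that both constructions can be beaten for every non-bipartite graph that is not color-critical. The same paper outlines an asymptotic formula for graphs with a suitably balanced partition, and asks for $\ex_k(n,H)$ when $H$ is not color-critical.

An exact answer may look out of reach. For $k\ge\binom n2+h$ one has $\ex_k(n,H)=k\cdot\ex(n,H)$ by \cite[Theorem~1.1]{KSSV}, and $\ex(n,H)$ is unknown for most graphs. Our first theorem shows that for fixed $k$ the problem nevertheless has an exact solution for every $H$.

A \emph{pattern} is a symmetric matrix $A$ with entries in $\{0,\dots,k\}$. We call the elements of its index set $I$ its vertices. A \emph{blow-up} of $A$ is a multigraph with a partition $(V_i)_{i\in I}$ such that distinct vertices $u\in V_i$ and $v\in V_j$ are joined by exactly $A_{ij}$ edges. Here $i=j$ is allowed, and classes may be empty.

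\begin{theorem}\label{thm:exact}
For every graph $H$ and every $k\ge e(H)$ there are integers $C$ and $n_0$ with the following properties.
\begin{enumerate}
\item Every extremal multigraph is a blow-up of a pattern with at most $C$ vertices.
\item The density $\pi_k(H)$ is rational, and there are $\beta\in\mathbb Q$ and a periodic function $c\colon\mathbb N\to\mathbb Q$ such that
\[
\ex_k(n,H)=\tfrac12\pi_k(H)\,n^2+\beta n+c(n)\qquad\text{for all }n\ge n_0 .
\]
\end{enumerate}
Moreover, there is an algorithm which, given $H$ and $k$, outputs $C$, $n_0$, $\pi_k(H)$, $\beta$ and $c$.
\end{theorem}

In particular, superlinear error terms such as the $\Theta(n^{3/2})$ term in $\ex(n,K_{2,2,2})$ never occur for fixed $k$.

Our second theorem describes the extremal multigraphs. Let $\chi(H)=r\ge3$. Let $m=m(H)$ be the least number of edges whose deletion makes $H$ $(r-1)$-partite. Let $b=b(H)$ be the least number of edges between two color classes, over all proper $r$-colorings of $H$. Then $1\le m\le b\le h/\binom r2$.

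The \emph{Lagrangian} $\lambda(B)$ of a finite pattern $B$ is the maximum of $x^\T Bx$ over probability vectors $x$. The \emph{join} of $B_1,\dots,B_{r-1}$ is the pattern with these diagonal blocks and all other entries equal to $k$. Let $\mathcal B(H)$ be the set of tuples $(B_1,\dots,B_{r-1})$ of finite patterns with entries less than $b$ such that every blow-up of their join has a simple $k$-coloring without a multicolored $H$. This set does not depend on $k\ge h$.

\begin{theorem}\label{thm:ESS}
For every graph $H$ with $h$ edges and chromatic number $r\ge3$ there is an integer $k^*$ with
\[
h-1+\frac{h-b}{r-2}\ \le\ k^*\ \le\ \Bigl\lceil h-1+\frac{h-m}{r-2}\Bigr\rceil
\]
such that the following holds for every $k\ge h$ and all sufficiently large $n$.
\begin{enumerate}
\item If $k<k^*$, then $(h-1)K_n$ is the unique extremal multigraph.
\item If $k\ge k^*$, then all but at most $C(H,k)$ vertices of any extremal multigraph can be split into $r-1$ parts so that all pairs across the parts have multiplicity $k$ and all pairs inside them have multiplicity less than $b$. Furthermore,
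\begin{equation}\label{eq:formula}
\pi_k(H)=k-\min_{(B_1,\dots,B_{r-1})\in\mathcal B(H)}\Bigl(\sum_{i=1}^{r-1}\frac1{k-\lambda(B_i)}\Bigr)^{-1}.
\end{equation}
\end{enumerate}
\end{theorem}

Thus, although the two obvious constructions do not suffice beyond color-critical graphs, there are always exactly two regimes. A color-critical graph is the case $m=b=1$, in which nothing can be placed inside the parts; see Remark~\ref{rmk:critical}.

The freedom inside the parts is needed. In the results quoted above, the extremal multigraph consists of some complete colors together with identical copies of one graph. Cheng, Gerbner and Zhang have suggested that this is always so; see the discussion after the first conjecture in \cite{CGZ}. It fails for a graph on six vertices.

\begin{proposition}\label{prop:prism}
If $H$ is the triangular prism and $k\ge9$, then $\pi_k(H)=\max\{8,\,k^2/(2k-2)\}$. For $k\ge15$, no multigraph consisting of complete colors and identical copies of one graph is even asymptotically extremal.
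\end{proposition}

The proof of Theorem~\ref{thm:exact} rests on the fact that a multicolored copy uses each color at most once. Hence a single pair carrying an extra color between two otherwise typical vertices is as dangerous as that color on all such pairs. We use this first to show that optimal patterns are finite, and then to exclude sparse irregularities. For Theorem~\ref{thm:ESS} we combine a random embedding of $H$ with the Euclidean geometry of an optimal pattern.

Patterns, their Lagrangians and the semidefiniteness of optimal patterns come from the work of Brown, Erd\H{o}s and Simonovits \cite{BES73,BES85}. Sorting vertices by how they attach to a small skeleton is the strategy of \cite{CKLLS}, and our duplication of vertices is a form of Zykov symmetrization. The closest uncolored relative of Theorem~\ref{thm:exact} is the theorem of Simonovits \cite{Sim} on symmetric extremal graphs, which needs a strong hypothesis on the forbidden family. For the problem with a lower bound on every color, Im, Kim, Lee and Seo \cite{IKLS} proved that the density of a tree is algebraic.

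\paragraph{Organization.}
Section~\ref{sec:prism} deduces Proposition~\ref{prop:prism} from Theorem~\ref{thm:ESS}, and Section~\ref{sec:prelim} collects the tools. In Section~\ref{sec:finite} we show that optimal patterns are finite and prove a stability lemma. Section~\ref{sec:skeleton} bounds the minimum degree of an extremal multigraph up to an additive constant. Theorems~\ref{thm:exact} and~\ref{thm:ESS} are proved in Sections~\ref{sec:exact} and~\ref{sec:join}. We close with some open questions.

\section{Construction for the triangular prism}\label{sec:prism}

\begin{proof}[Proof of Proposition~\ref{prop:prism}]
Let $H$ consist of triangles $u_1u_2u_3$ and $v_1v_2v_3$ and the edges $u_iv_i$. Then $h=9$, $r=3$ and $b=3$. Take two parts joined in all $k$ colors, put colors $1$ and $2$ on all pairs of the first part, and leave the second part empty of edges. An independent set of $H$ has at most two vertices and so meets at most six edges. Hence every copy of $H$ has three edges inside the first part and is not multicolored. The best choice of part sizes gives the density
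\[
k-\Bigl(\frac1{k-2}+\frac1k\Bigr)^{-1}=\frac{k^2}{2k-2}=\frac{k+1}2+\frac1{2k-2}.
\]

Now let $(B_1,B_2)\in\mathcal B(H)$. The bipartition $\{u_1,u_2,v_3\},\{v_1,v_2,u_3\}$ leaves just one edge on each side. So if one of the two patterns has an entry $2$, the other is zero. Otherwise all entries are at most $1$, and the density is at most $(k+1)/2$. Theorem~\ref{thm:ESS} now gives the formula.

Finally, consider $i\le8$ complete colors and $k-i$ copies of a graph $F$. If $i\le1$, then $F$ is $H$-free and the density is at most $(k+1)/2$. If $i\ge2$, then $F$ avoids the bipartite graph $H-u_1u_2-v_1v_2$, and the density is at most $8$. Both values are less than $k^2/(2k-2)$ when $k\ge15$.
\end{proof}

\section{Preliminaries and tools}\label{sec:prelim}

\subsection{Notation}
From now on $H$ and $k\ge h$ are fixed, $|H|$ is the order of $H$, and $\lambda=\pi_k(H)$. The multiplicity of a pair is $w(uv)\in\{0,\dots,k\}$. Degrees and edge counts include multiplicities. We write $\one$ for the all-ones vector, $J$ for the all-ones matrix and $e_i$ for the unit vectors. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $H$, $k$ and any subscripts. Compactness produces a constant only in Lemma~\ref{lem:stab}, and that constant can be found by exhaustive search. All other constants arise from explicit estimates and are computable.

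\subsection{Nested colorings}
The \emph{nested coloring} gives a pair of multiplicity $w$ the colors $1,\dots,w$. A copy of $H$ can be multicolored in it if and only if its multiplicities $w_1\le\dots\le w_h$ satisfy
\begin{equation}\label{eq:hall}
w_i\ge i\qquad\text{for all }i\in[h].
\end{equation}
In that case it can be multicolored greedily in every simple $k$-coloring. So, as in \cite{KSSV}, only the nested coloring matters, and we call a multigraph \emph{free} if this coloring has no multicolored $H$. Averaging over vertex deletions shows that $\ex_k(n,H)/\binom n2$ is non-increasing. Thus $\lambda$ exists and $\ex_k(n,H)\ge\lambda\binom n2$.

\subsection{Optimal patterns}
For the moment we allow patterns to be countably infinite. An \emph{$\ell$-blow-up} is a blow-up whose classes all have at least $\ell$ vertices. When a multigraph is said to contain a blow-up, we mean an induced one. An \emph{embedding} of $H$ in a pattern $A$ is a map $\phi\colon V(H)\to I$ together with distinct colors on the edges of $H$, such that the color of $uv$ is at most $A_{\phi(u)\phi(v)}$. The pattern is \emph{free} if there is no embedding, or equivalently if all its blow-ups are free.

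If $A$ is free and $x$ is a probability vector, then $x^\T Ax\le\lambda$. To see this, consider the blow-up whose $n$ vertices choose their classes independently according to $x$.

\begin{definition}
A free pattern $A$ is \emph{optimal} if its rows are distinct and $x^\T Ax=\lambda$ for some probability vector $x$ with all entries positive. Such an $x$ is an \emph{optimal vector}.
\end{definition}

\begin{lemma}\label{lem:perturb}
Let $A$ be optimal, with optimal vector $x$. Then $Ax=\lambda\one$. Suppose that a free pattern $A^+$ is obtained from $A$ by adding finitely many vertices. Then $\sum_{i\in I}A^+_{zi}x_i\le\lambda$ for each new vertex $z$. If equality holds for all new vertices, then $y^\T A^+y\le0$ for every finitely supported $y$ with $\one\cdot y=0$ that is nonnegative on the new vertices.
\end{lemma}

\begin{proof}
For every such $y$ and small $\eps>0$, the vector $x+\eps y$ is a probability vector. Hence $2y^\T A^+x+\eps y^\T A^+y\le0$. Take in turn $y=\pm(e_i-e_j)$, $y=e_z-e_i$ and a general $y$.
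\end{proof}

\begin{lemma}\label{lem:linear}
Let $A$ be a finite optimal pattern.
\begin{enumerate}
\item The matrix $\lambda J-A$ is positive semidefinite, and every principal submatrix of $A$ has distinct rows.
\item The probability vectors $y$ with $y^\T Ay=\lambda$ form the polytope $P(A)=\{y\ge0: Ay=\lambda\one,\ \one\cdot y=1\}$.
\item The number $\lambda$ is rational, and $A$ has a rational optimal vector.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be an optimal vector. Applying Lemma~\ref{lem:perturb} to $y-(\one\cdot y)x$ gives $y^\T Ay\le\lambda(\one\cdot y)^2$ for all $y$. A vector on which a semidefinite form vanishes lies in its kernel. Applied to $e_i-e_j$ this completes (1), and applied to $y$ it gives (2). Every solution $(y,t)$ of the rational linear system $Ay=t\one$, $\one\cdot y=1$ has $t=x^\T Ay=\lambda$. Rational solutions are dense among all solutions, which gives (3).
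\end{proof}

\subsection{Limits of multigraphs}
We use the following case of a theorem of Lov\'asz and Szegedy.

\begin{theorem}[{\cite[Theorem~2.5]{LS}}]\label{thm:limit}
Every sequence of multigraphs with multiplicities at most $k$ and orders tending to infinity has a subsequence with the following property. There is a symmetric measurable map $W$ from $[0,1]^2$ to the probability distributions on $\{0,\dots,k\}$ such that, for every $s$, the multigraph induced on $s$ random vertices converges in distribution to the $W$-random multigraph on $[s]$. The latter is obtained by choosing independent uniform $\xi_1,\dots,\xi_s\in[0,1]$ and then drawing each $w(ij)$ independently from $W(\xi_i,\xi_j)$.
\end{theorem}

\section{Optimal patterns are finite}\label{sec:finite}

\begin{lemma}\label{lem:finite}
Every optimal pattern is finite.
\end{lemma}

\begin{proof}
Suppose that $A$ is infinite and optimal, with optimal vector $x$. By a diagonal argument there are distinct vertices $v_1,v_2,\dots$ whose rows converge pointwise to a vector $\tau$. Dominated convergence gives $\tau\cdot x=\lambda$. As the rows are distinct, we may assume that none of these rows equals $\tau$. The row of $v_t$ has the same $x$-average as $\tau$, so there is a vertex $u_t$ with $A_{v_tu_t}>\tau_{u_t}$.

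Pass to a subsequence along which the rows of the $u_t$ converge pointwise to a vector $\sigma$, so that $\sigma\cdot x=\lambda$. By Ramsey's theorem we may also assume that there are constants with
\[
A_{v_sv_t}=a,\qquad A_{u_su_t}=a',\qquad A_{u_sv_t}=c,\qquad A_{v_su_t}=c'\qquad\text{whenever }s<t.
\]
Then $\tau_{v_s}=a$, $\tau_{u_s}=c$, $\sigma_{u_s}=a'$ and $\sigma_{v_s}=c'$. In particular $A_{v_tu_t}\ge c+1$ for all $t$. Form $A^+$ by adding two vertices $z$ and $z'$, with rows $\tau$ and $\sigma$ on $I$, and with
\[
A^+_{zz}=a,\qquad A^+_{z'z'}=a',\qquad A^+_{zz'}=c+1 .
\]

We claim that $A^+$ is free. An embedding of $H$ in $A^+$ uses a finite set $S\subseteq I$. For all large $s$, the rows of $v_s$ and $u_s$ agree with $\tau$ and $\sigma$ on $S$. At most one edge between $z$ and $z'$ has color $c+1$. If there is one, move its ends to $v_t$ and $u_t$ for a very large $t$. Move the other vertices at $z$ to vertices $v_s$ with distinct indices $s>t$. Move the other vertices at $z'$ to vertices $u_s$ with distinct large indices $s<t$. Every edge can keep its color, so $H$ embeds in $A$, a contradiction.

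Now take
\[
y=\Bigl(e_z-\frac1M\sum_{s=1}^Me_{v_s}\Bigr)+\Bigl(e_{z'}-\frac1M\sum_{s=M+1}^{2M}e_{u_s}\Bigr).
\]
The form $A^+$ has value $O(1/M)$ on each bracket, and the cross term is $2\bigl((c+1)-c-c'+c'\bigr)=2$. For large $M$ this contradicts Lemma~\ref{lem:perturb}.
\end{proof}

The next lemma is our stability result. It is stated so that its conclusion can be checked for any given $t$.

\begin{lemma}\label{lem:stab}
Let $\ell$ assign a positive integer to each finite pattern, let $p\ge0$ be an integer, and let $\eps>0$. Then every sufficiently large $t$ has the following property. If $F$ is a free multigraph on $t$ vertices with $e(F)\ge(\lambda-t^{-1/4})t^2/2$, and $U_1,\dots,U_p\subseteq V(F)$ have size at least $\eps t$, then $F$ contains an $\ell(A)$-blow-up of some optimal pattern $A$ with at least $\ell(A)$ vertices in each $U_j$.
\end{lemma}

\begin{proof}
Suppose there are counterexamples $F_t$ for infinitely many $t$. Pass to a subsequence with a limit $W$ as in Theorem~\ref{thm:limit}. The $W$-random multigraphs are almost surely free and have mean multiplicity at least $\lambda$. Let $a(\xi,\xi')$ be the largest value in the support of $W(\xi,\xi')$. Given $\xi_1,\dots,\xi_s$, the multigraph $(a(\xi_i,\xi_j))_{i\neq j}$ occurs with positive probability, so it is free for almost all $\xi_1,\dots,\xi_s$. Sampling the points from any probability density $g$ therefore gives
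\[
\iint a(\xi,\xi')g(\xi)g(\xi')\,d\xi\,d\xi'\le\lambda .
\]
Taking $g=1$ shows that $W$ is almost everywhere the point mass at $a$, and that $\iint a=\lambda$. Perturbing $g=1$ by bounded functions of mean zero shows that $\int a(\xi,\xi')\,d\xi'=\lambda$ for almost all $\xi$, and that $\lambda-a$ is a positive semidefinite kernel.

Let $\sum_i\theta_i\varphi_i(\xi)\varphi_i(\xi')$ be the spectral expansion of this kernel. Its compression to the functions constant on dyadic intervals of length $2^{-j}$ has trace at most $k$. Letting $j\to\infty$ gives $\sum_i\theta_i\le k$. Hence $\psi(\xi)=(\sqrt{\theta_i}\varphi_i(\xi))_i$ is square-summable for almost all $\xi$, and $a(\xi,\xi')=\lambda-\langle\psi(\xi),\psi(\xi')\rangle$ almost everywhere.

Let $I$ be the support of the distribution of $\psi$. By continuity, $A_{uv}=\lambda-\langle u,v\rangle$ belongs to $\{0,\dots,k\}$ for all $u,v\in I$, including $u=v$. Thus $\|u-v\|^2=2A_{uv}-A_{uu}-A_{vv}$ is an integer. It follows that $I$ is countable, that each of its points is an atom, and that $A$ has distinct rows. The $W$-random multigraphs are random blow-ups of $A$, and every finite blow-up occurs with positive probability. So $A$ is free and optimal, and by Lemma~\ref{lem:finite} it is finite.

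Fix a large $s$ and then take a large $t$ in the subsequence. A random $s$-set in $F_t$ induces an $\ell(A)$-blow-up of $A$ with probability more than $1/2$. It also has at least $\ell(A)$ vertices in each $U_j$ with probability more than $1/2$. This contradicts the choice of $F_t$.
\end{proof}

In particular optimal patterns exist, so $\lambda$ is rational.

\section{Skeletons and the minimum degree}\label{sec:skeleton}

Let $A$ be a finite pattern. A vector $\tau\in\{0,\dots,k\}^I$ is \emph{admissible} if adding a vertex with row $\tau$ on $I$ and diagonal entry $0$ gives a free pattern. If $A$ is optimal, then Lemma~\ref{lem:perturb} gives
\begin{equation}\label{eq:adm}
\tau\cdot x\le\lambda\qquad\text{for every admissible $\tau$ and every optimal vector $x$.}
\end{equation}

\begin{lemma}\label{lem:onecolor}
Let a free multigraph contain an $|H|$-blow-up of $A$ with classes $K_i$, and a set $Y$ of $|H|$ further vertices. Suppose that $w(yv)\ge\tau_i$ for all $y\in Y$, $i\in I$ and $v\in K_i$. Then $\tau$ is admissible. If also $w(yu)>\tau_j$ for some $y\in Y$ and $u\in K_j$, then $\tau+e_j$ is admissible.
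\end{lemma}

\begin{proof}
Suppose that $H$ embeds in the extended pattern. The vertices of $H$ at the new vertex are independent. Send them injectively into $Y$, and send those at $i$ injectively into $K_i$. Every edge can keep its color, except possibly, in the second statement, one edge of color $\tau_j+1$ between the new vertex and $j$. We may send its ends to $y$ and $u$. This gives a multicolored $H$, a contradiction.
\end{proof}

\begin{definition}
For each optimal pattern $A$ fix a rational optimal vector $x$, by some computable rule. Let $Q$ be the least common denominator of $\lambda$ and the $x_i$, and let $L=Q(k|H||I|+1)$. A \emph{skeleton} of $A$ is an induced blow-up $K$ of $A$ with classes $K_i$ of size $Lx_i$. A vertex $y\notin K$ is \emph{regular of type $\tau$} if $w(yv)=\tau_i$ for all $i\in I$ and $v\in K_i$, and $\tau\cdot x=\lambda$. We write $\irr_K(Y)$ for the number of vertices of $Y\setminus K$ that are not regular.
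\end{definition}

\begin{lemma}\label{lem:skeleton}
Let $K$ be a skeleton of $A$ in a free multigraph $G$ on $n$ vertices. Then every $Y\subseteq V(G)\setminus K$ satisfies
\[
e(K,Y)\le\lambda L|Y|-\irr_K(Y)+O_A(1).
\]
Consequently, if $\delta(G)\ge\lambda n-c$, then $\irr_K(V(G))=O_{A,c}(1)$.
\end{lemma}

\begin{proof}
All but at most $|H|(k+1)^L$ vertices $y\notin K$ share their vector of multiplicities to $K$ with at least $|H|-1$ others. For such a $y$, let $\tau_i$ be the $|H|$-th largest multiplicity from $y$ to $K_i$. By Lemma~\ref{lem:onecolor}, $\tau$ is admissible, so $\tau\cdot x\le\lambda$. If $\tau\cdot x<\lambda$, then
\[
e(K,y)\le L(\lambda-1/Q)+k|H||I|=\lambda L-1 .
\]
If $\tau\cdot x=\lambda$, then no $\tau+e_j$ is admissible, so by Lemma~\ref{lem:onecolor} no multiplicity from $y$ to $K_j$ exceeds $\tau_j$. Hence $e(K,y)\le\lambda L$, with equality only if $y$ is regular. Since $\lambda L$ is an integer, the first statement follows. For the second, sum the degrees over $K$.
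\end{proof}

\begin{lemma}\label{lem:linearerror}
There is $t_0$ such that every free multigraph on $t_0$ vertices with at least $\lambda\binom{t_0}2$ edges contains a skeleton. We have $\ex_k(n,H)\le\lambda n^2/2+O(n)$. Both $\lambda$ and $t_0$ are computable.
\end{lemma}

\begin{proof}
The existence of $t_0$ follows from Lemma~\ref{lem:stab} with $p=0$ and $\ell(A)=L$. By averaging, an extremal multigraph with $n\ge t_0$ contains a skeleton, of some order $L\le t_0$. Deleting it and using Lemma~\ref{lem:skeleton}, we get
\[
\ex_k(n,H)\le\ex_k(n-L,H)+\lambda L(n-L)+O(1).
\]
The bound follows by induction.

To compute $\lambda$, consider pairs $(A,x)$ of a finite free pattern and a positive rational probability vector. Call such a pair \emph{good with value $\lambda'=x^\T Ax$} if $\tau\cdot x\le\lambda'$ for all admissible $\tau$. This is decidable. Skeletons can be defined for good pairs, and Lemma~\ref{lem:skeleton} holds for them with $\lambda'$ in place of $\lambda$, by the same proof.

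Search for the value $\lambda'$ of a good pair and an integer $t\ge2$ such that every free multigraph on $t$ vertices with at least $\lambda'\binom t2$ edges contains a skeleton of a good pair with value $\lambda'$. Each candidate needs only a finite check, and $(\lambda,t_0)$ passes it. If $(\lambda',t)$ passes, then $\lambda'\le\lambda$, so the argument above applies and gives $\ex_k(n,H)\le\lambda'n^2/2+O(n)$. Thus $\lambda'=\lambda$. Once $\lambda$ is known, optimality of a finite pattern is decidable, and $t_0$ is found by search.
\end{proof}

\begin{lemma}\label{lem:list}
There are only finitely many optimal patterns, and they can be listed by an algorithm.
\end{lemma}

\begin{proof}
Let $A$ be optimal and let $y$ be a vertex of $P(A)$, with support $S$. We first show that $|S|\le t_0$. Take a large blow-up $G$ of the submatrix $A[S]$ with class sizes exactly $ny_i$. Its degrees are $\lambda n-A_{ii}$, and $A_{ii}\le\lambda$ by Lemma~\ref{lem:linear}. So $e(G)\ge\lambda\binom n2$, and $G$ contains a skeleton $K$ of an optimal pattern $B$ with at most $t_0$ vertices.

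By Lemma~\ref{lem:skeleton}, every class of $G$ contains a regular vertex. Since $A[S]$ has distinct rows, each class of $K$ lies within one class of $G$. Since $B$ has distinct rows too, it is a principal submatrix of $A[S]$. Its optimal vector is then a point of $P(A)$ supported in $S$. As $y$ is a vertex, this point is $y$, and so $|S|\le t_0$.

The supports of the vertices of $P(A)$ cover $I$, and any union of them spans an optimal pattern. So $A$ is the last term of a chain of optimal patterns in which each term adds between $1$ and $t_0$ vertices to the previous one, starting from nothing. All such chains form a finitely branching tree.

Suppose this tree has an infinite branch $A^1\subset A^2\subset\cdots$, with optimal vectors $x^1,x^2,\dots$. The union $A^\infty$ is free and has distinct rows. For $i\le j$ we have $(x^i)^\T A^\infty x^j=\lambda$, because $A^jx^j=\lambda\one$. So $\sum_j2^{-j}x^j$ is an optimal vector for $A^\infty$, contrary to Lemma~\ref{lem:finite}. By K\H{o}nig's lemma the tree is finite, and it can be searched exhaustively.
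\end{proof}

\begin{lemma}\label{lem:mindeg}
Every extremal multigraph $G$ on $n$ vertices has $\delta(G)=\lambda n+O(1)$. Moreover, we have $\ex_k(n+1,H)-\ex_k(n,H)=\lambda n+O(1)$.
\end{lemma}

\begin{proof}
The upper bounds follow from Lemma~\ref{lem:linearerror}, the second by deleting a vertex of minimum degree. For the lower bounds we may assume that $n$ is large. The $t_0$-subsets of $V(G)$ span on average at least $\lambda\binom{t_0}2$ edges. As $\lambda$ is rational, a proportion $\Omega(1)$ of them span at least this many. So we can greedily find $t=\Omega(n)$ disjoint skeletons $K^1,\dots,K^t$ of one pattern $A$. Let $U$ be their union. Lemmas~\ref{lem:skeleton} and~\ref{lem:linearerror} give
\begin{align*}
e(G)&=e(G-U)+\sum_{s=1}^t\Bigl(e(K^s)+e(K^s,V(G)\setminus U)+\tfrac12e(K^s,U\setminus K^s)\Bigr)\\
&\le\frac{\lambda n^2}2+O(n)-\frac12\sum_{s=1}^t\irr_{K^s}(V(G)).
\end{align*}
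Since $e(G)\ge\lambda\binom n2$, some $K=K^s$ has only $O(1)$ irregular vertices.

Write $\tau(y)$ for the type of a regular vertex $y$. As $\tau(y)\cdot x=\lambda$, there is $i\in I$ with $\sum_y\tau_i(y)\ge\lambda n-O(1)$. Add a vertex $z$, joined to each regular $y$ with multiplicity $\tau_i(y)$ and to nothing else. The new multigraph is free, since in a multicolored $H$ we could replace $z$ by an unused vertex of $K_i$. This proves the second lower bound. Deleting any $v\in V(G)$ from it leaves a free multigraph on $n$ vertices with at least $e(G)+\lambda n-O(1)-d_G(v)$ edges. This proves the first.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

We prove a statement slightly stronger than part (1), as we need it again in Section~\ref{sec:join}. Call a multigraph \emph{$C$-structured} if it is a blow-up of a pattern with at most $C$ vertices, and becomes a blow-up of an optimal pattern after the deletion of at most $C$ vertices.

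\begin{proposition}\label{prop:structure}
There is a computable $C$ such that every extremal multigraph is $C$-structured.
\end{proposition}

\begin{proof}
For each optimal pattern $A$ we find computable numbers $\ell(A)$ and $C(A)$ such that every extremal multigraph containing an $\ell(A)$-blow-up of $A$ is $C(A)$-structured. This suffices. Indeed, by Lemma~\ref{lem:stab} and averaging, every extremal multigraph above a computable order contains such a blow-up for some $A$.

By Lemma~\ref{lem:list} we may use downward induction on the number of vertices of $A$. Put $\ell(A)=\ell_0+L$, where $\ell_0$ is large and will be chosen below. The implicit constants in this proof may depend on $A$ but not on $\ell_0$.

Let $G$ be extremal and contain an $\ell(A)$-blow-up of $A$. Choose a skeleton $K$ inside it, and write $\tau(y)$ for the type of a regular vertex $y$. Let $V_i$ be the set of regular vertices whose type is row $i$ of $A$. Then $|V_i|\ge\ell_0$.

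\begin{claim}\label{cl:few}
There is $C_1=O(1)$ such that, for each $j\in I$ and $u\in V_j$, all but at most $C_1$ vertices $y\in V(G)$ are regular, distinct from $u$, and satisfy $w(uy)=\tau_j(y)$.
\end{claim}

\begin{claimproof}
Replacing one vertex of $K_j$ by $u$ gives another skeleton $K'$. By Lemmas~\ref{lem:skeleton} and~\ref{lem:mindeg}, all but $O(1)$ vertices are regular for both $K$ and $K'$. They have the required property, because $K_j$ and $K'_j$ intersect.
\end{claimproof}

Call a type \emph{frequent} if at least $C_1+|H|$ vertices have it. We take $\ell_0\ge C_1+|H|$, so the rows of $A$ are frequent. Let $Z$ be the set of regular vertices whose type is frequent but is not a row of $A$. Let $X$ be the set of vertices outside $Z\cup\bigcup_iV_i$. Then $|X|=O(1)$.

\begin{claim}\label{cl:below}
If $u\in V_j$ and $v\notin X\cup\{u\}$, then $w(uv)\le\tau_j(v)$.
\end{claim}

\begin{claimproof}
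Suppose not, and let $\tau=\tau(v)$. By Claim~\ref{cl:few}, at least $|H|$ vertices of type $\tau$ have multiplicity $\tau_j$ to $u$. Apply Lemma~\ref{lem:onecolor} to the skeleton $K'$ above, with $Y$ consisting of $v$ and $|H|-1$ of these vertices. It shows that $\tau+e_j$ is admissible. But $(\tau+e_j)\cdot x>\lambda$, contrary to \eqref{eq:adm}.
\end{claimproof}

\begin{claim}\label{cl:grow}
For a suitable computable $\ell_0$, if $|Z|\ge\ell_0$, then $G$ contains an $\ell(A')$-blow-up of an optimal pattern $A'$ with more vertices than $A$.
\end{claim}

\begin{claimproof}
The set $Z$ may be much smaller than the sets $V_i$. We show that it can be given positive weight with almost no loss of density, and then apply stability.

Let $\nu=|Z|$, let $\bar\tau$ be the average type in $Z$, and let $\rho=2e(Z)/\nu^2$. Let $\mathbf n=(|V_i|)_{i\in I}$ and $n'=|V(G)\setminus X|$. By Claim~\ref{cl:few}, a vertex of $V_i$ has degree $(A\mathbf n+\nu\bar\tau)_i+O(1)$. So by Lemma~\ref{lem:mindeg} every coordinate of $A\mathbf n+\nu\bar\tau$ is at least $\lambda n'-O(1)$. The $x$-average of these coordinates is exactly $\lambda n'$, so each of them is $\lambda n'+O(1)$. Averaging the degrees over $Z$ and using Claim~\ref{cl:below}, we also get $\bar\tau\cdot\mathbf n+\nu\rho\ge\lambda n'-O(1)$. Therefore $\mu=(\mathbf n-n'x)/\nu$ satisfies
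\begin{equation}\label{eq:mu}
\one\cdot\mu=-1,\qquad A\mu+\bar\tau=O(1/\nu),\qquad \bar\tau\cdot\mu+\rho\ge-O(1/\nu).
\end{equation}

Let $\mathcal N=\{y:Ay=0,\ \one\cdot y=0\}$. For small $y\in\mathcal N$, both $x+y$ and $x-y$ are optimal vectors. A frequent type $\tau$ is admissible by Lemma~\ref{lem:onecolor} and has $\tau\cdot x=\lambda$, so \eqref{eq:adm} forces $\tau\cdot y=0$. Hence \eqref{eq:mu} remains true when $\mu$ is replaced by its orthogonal projection to $\mathcal N^\perp$. The map $y\mapsto(Ay,\one\cdot y)$ is injective on $\mathcal N^\perp$, so after this replacement $\mu=O(1)$.

Fix a rational $\eps=\Omega(1)$ so small that this bound on $\mu$ ensures $x_i+\eps\mu_i\ge\eps$ for all $i$. Define a probability measure by spreading mass $x_i+\eps\mu_i$ uniformly over each $V_i$, and mass $\eps$ uniformly over $Z$. No vertex has mass more than $1/\ell_0$. By Claim~\ref{cl:few}, the expected multiplicity between two independent random vertices is, up to an error $O(1/\ell_0)$,
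\[
(x+\eps\mu)^\T A(x+\eps\mu)+2\eps\bar\tau\cdot(x+\eps\mu)+\eps^2\rho
=\lambda+\eps^2\bigl(\mu\cdot(A\mu+\bar\tau)+\bar\tau\cdot\mu+\rho\bigr).
\]
By \eqref{eq:mu}, it is at least $\lambda-O(1/\ell_0)$.

Let $\ell'(A')$ be the order of $A'$ plus one, increased by $\ell(A')$ if $A'$ is optimal and larger than $A$. By search, find a large $t$ with the property in Lemma~\ref{lem:stab} for $\ell'$, $p=|I|+1$ and $\eps/2$. Then take $\ell_0$ large in terms of $t$, and sample $t$ vertices independently. By Claim~\ref{cl:few}, with probability $1-O(t^2/\ell_0)$ they are distinct and all sampled pairs $uy$ with $u\in V_j$ satisfy $w(uy)=\tau_j(y)$. The number of edges they span has variance $O(t^3)$. So by Chebyshev's inequality, with probability $1-O(t^{-1/2})$ they span at least $(\lambda-t^{-1/4})t^2/2$ edges, and at least $\eps t/2$ of them lie in each $V_i$ and in $Z$. Fix a sample with all these properties.

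The sample contains an $\ell'(A')$-blow-up of an optimal pattern $A'$ with at least $\ell'(A')$ vertices in each $V_i$ and in $Z$. For each $i$, some class $\phi(i)$ of this blow-up has two vertices of $V_i$. Then $A'_{\phi(i)\phi(j)}=A_{ij}$ for all $i,j\in I$, and $\phi$ is injective because the rows of $A$ are distinct. A class $\zeta$ containing a vertex $v\in Z$ has $A'_{\zeta\phi(i)}=\tau_i(v)$ for all $i$. As $\tau(v)$ is not a row of $A$, we have $\zeta\notin\phi(I)$. So $A'$ is larger than $A$.
\end{claimproof}

If $|Z|\ge\ell_0$, we are done by induction. Otherwise add $Z$ to $X$, whose size is still bounded by a computable constant. Now $w(uv)\le A_{ij}$ for all distinct $u\in V_i$ and $v\in V_j$. Call the pair \emph{deficient} if the inequality is strict. Every vertex lies in at most $C_1$ deficient pairs.

Split each $V_i$ into \emph{cells} according to the vector of multiplicities to $X$. Call a cell \emph{large} if it has at least $(C_1+1)|H|$ vertices. Form $G'$ by raising to $A_{ij}$ every deficient pair that meets a large cell. Suppose $G'$ has a multicolored $H$. Keep its vertices outside the large cells fixed. Move the others one at a time within their own cells, each to an unused vertex forming no deficient pair with the vertices already placed. This gives a multicolored $H$ in $G$, a contradiction.

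So $G'$ is free, and $G'=G$ by extremality. Thus $G$ is a blow-up whose classes are the large cells and boundedly many single vertices. Deleting the single vertices leaves a blow-up of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
It remains to derive the formula. Let $f(n)=\ex_k(n,H)-\lambda n^2/2$. An extremal multigraph $G$ is a blow-up of a pattern $B$ with at most $C$ vertices, with class sizes $y_i$, say. Whether a blow-up of $B$ is free depends only on the numbers $\min\{y_i,|H|\}$.

Call $i$ \emph{big} if $y_i\ge|H|$. Adding a vertex to a big class preserves freeness. Doing so and then deleting a vertex of minimum degree shows that the vertices of a big class have degree at most $\delta(G)+k$. By Lemma~\ref{lem:mindeg},
\begin{equation}\label{eq:big}
(By)_i=\lambda n+c_i\qquad\text{for all big }i,
\end{equation}
where the $c_i$ are $O(1)$. As $\lambda$ is rational, they lie in a computable finite set.

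There are thus finitely many choices of $B$, the set of big indices, the sizes of the other classes and the numbers $c_i$. Keep those choices whose blow-ups are free. For each of them, the possible integer vectors $(y,n)$ are described by rational linear equations and inequalities, including \eqref{eq:big} and $\sum_iy_i=n$. The corresponding blow-up satisfies
\[
2e(G)=\sum_{i\text{ big}}y_i(\lambda n+c_i)+\sum_{i\text{ not big}}y_i(By)_i-\sum_iB_{ii}y_i .
\]
The sum of the big $y_i$ is $n$ minus a constant, so $e(G)-\lambda n^2/2$ is a rational affine function of $(y,n)$.

The number $f(n)$ is the maximum of these functions over all choices and all possible $y$. Hence a fixed integer multiple of $f$ is defined by an explicit formula of Presburger arithmetic. By the theorem of Ginsburg and Spanier \cite{GS}, sets defined by such formulas are effectively semilinear. For the graph of a function of one variable, this means that beyond a computable point $f$ is affine on each residue class of a computable modulus, with computable rational coefficients. Finally, $f(n+1)-f(n)=O(1)$ by Lemma~\ref{lem:mindeg}, so all these affine functions have the same slope $\beta$.
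\end{proof}

\section{Optimal patterns are joins}\label{sec:join}

In this section $r=\chi(H)\ge3$. We put $q=r-1$, $N=\binom r2$ and $M=h/N$, so that $b\le M$. Theorem~\ref{thm:ESS} will follow from Proposition~\ref{prop:structure} and the next lemma.

\begin{lemma}\label{lem:join}
Every optimal pattern is either the $1\times1$ pattern $(h-1)$ or a join of $q$ patterns with entries less than $b$.
\end{lemma}

\begin{proof}
Let $A$ be optimal, with optimal vector $x$. By \eqref{eq:hall}, raising an entry from at least $h$ to $k$ preserves freeness. So each pair of vertices is either \emph{heavy}, with entry $k$, or \emph{light}, with entry at most $h-1$. The diagonal pairs are light. Since $\lambda\ge h-1$, if there is no heavy pair then $A=(h-1)$. So assume that there is one.

Let $D=kJ-A$, $\Delta=k-\lambda>0$ and $\gamma=k+1-h$. Then $Dx=\Delta\one$, and $D$ is positive semidefinite by Lemma~\ref{lem:linear}. The two obvious constructions give
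\[
\Delta\le\gamma\qquad\text{and}\qquad q\Delta\le k .
\]
For a light pair put $a(u,v)=A_{uv}+1\in[1,h]$. Thus $D_{uv}=k+1-a(u,v)\ge\gamma$ on light pairs, and $D_{uv}=0$ on heavy pairs.

\begin{claim}\label{cl:cost}
For any vertices $v_1,\dots,v_r$, not necessarily distinct, the sum of $M/a(v_i,v_j)$ over the pairs $i<j$ with $v_iv_j$ light is at least $1$.
\end{claim}

\begin{claimproof}
Assign the classes of a proper $r$-coloring of $H$ to $v_1,\dots,v_r$ by a random bijection. The sum in the claim is the expected sum of $1/a$ over the edges of $H$ that land on light pairs. Suppose that for some bijection the latter sum is less than $1$. Then for each $i\le h$, fewer than $i$ edges land on entries less than $i$. So \eqref{eq:hall} holds and $H$ embeds in $A$, a contradiction.
\end{claimproof}

\begin{claim}\label{cl:clique}
There are $q$ vertices any two of which form a heavy pair.
\end{claim}

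\begin{claimproof}
We may assume $q\ge3$. Put $g=0$ on heavy pairs and $g=q-(q-1)a/h\in[1,q)$ on light pairs. Comparing two affine functions of $a$ at $a=0$ and $a=h$ shows that $g\le D/\Delta$. Hence
\begin{equation}\label{eq:avg}
\sum_zx_z\,g(v,z)\le1\qquad\text{for every vertex }v.
\end{equation}
Let $f(0)=0$ and $f(t)=(q-1)/(q-t)$ for $1\le t<q$. Claim~\ref{cl:cost} says that $\sum_{i<j}f(g(v_i,v_j))\ge N$ for every $r$-tuple. Note that $f(t)\le t$ for $1\le t\le q-1$.

Choose $v_1,\dots,v_q$, with repetition allowed, to minimize $T=\sum_{i<j}g(v_i,v_j)$. Suppose that $T>0$, so $T\ge1$. Starting from a heavy pair and adding vertices greedily by \eqref{eq:avg} gives $T\le\binom q2-1$. Let $d_j=\sum_{i\ne j}g(v_i,v_j)$. By minimality,
\begin{equation}\label{eq:swap}
\sum_{i\ne j}g(v_i,z)\ge d_j\qquad\text{for all $j$ and $z$,}
\end{equation}
and averaging over $z$ gives $d_j\le q-1$. In particular $f(g)\le g$ on all pairs $v_iv_j$ with $i\neq j$. So every vertex $z$ satisfies
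\begin{equation}\label{eq:Lambda}
\sum_jf(g(v_j,z))\ge\Lambda,\qquad\text{where }\Lambda=N-T\ge q+1 .
\end{equation}

We now average with weights that discount the vertices with $d_j>0$. Put
\[
\eps=\frac{q-1}\Lambda<1,\qquad \sigma=\frac{\eps}{2T},\qquad \alpha_j=1-\sigma d_j,\qquad \alpha=\min_j\alpha_j .
\]
Then $\sum_j\alpha_j=q-\eps$. We need three estimates:
\begin{equation}\label{eq:three}
\alpha\ge1-\eps/2,\qquad \alpha\Lambda\ge q,\qquad \alpha-1/\Lambda\ge\sigma q .
\end{equation}
The first holds because $d_j\le T$. For the others, note that
\[
2T(\Lambda-q)=2T\Bigl(\binom q2-T\Bigr)\ge(q+1)(q-2)\ge(q-1)^2 .
\]
As $d_j\le q-1$, this gives $\alpha_j\Lambda=\Lambda-(q-1)d_j/(2T)\ge q$. It also gives $2T(\Lambda-1)\ge(q-1)(q-1+2T)\ge(q-1)(q+d_j)$, which is the third estimate multiplied by $2T\Lambda$.

For a vertex $z$, write $g_j=g(v_j,z)$ and $S(z)=\sum_j\alpha_jg_j$. We show that $S(z)\ge q-\eps$, with strict inequality if at least two of the $g_j$ are positive.
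\begin{itemize}
\item If all $g_j\le q-1$, then \eqref{eq:Lambda} gives $S(z)\ge\alpha\Lambda\ge q$.
\item If two of the $g_j$ exceed $q-1$, then $S(z)>(1-\eps/2)(2q-2)\ge q-\eps$.
\item Otherwise exactly one $g_j$ exceeds $q-1$. Let $\rho$ be the sum of the others, so that $\rho\ge d_j$ by \eqref{eq:swap}. By \eqref{eq:Lambda}, we have $q-1\ge(q-g_j)(\Lambda-\rho)\ge(q-g_j)\Lambda-\rho$. That is, $g_j\ge q-\eps-\rho/\Lambda$. Hence, by \eqref{eq:three},
\[
S(z)\ge g_j-\sigma\rho g_j+\alpha\rho\ge q-\eps+\sigma\rho(q-g_j).
\]
\end{itemize}
The inequality is strict for $z=v_j$ when $d_j>0$, since diagonal pairs are light. So $\sum_zx_zS(z)>q-\eps$. But \eqref{eq:avg} bounds this sum by $\sum_j\alpha_j=q-\eps$, a contradiction.
\end{claimproof}

Call a tuple $K=(v_1,\dots,v_q)$ as in Claim~\ref{cl:clique} a \emph{heavy clique}, and fix one. Put $s_K(z)=\sum_iD_{v_iz}$.

\begin{claim}\label{cl:gap}
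We have $\gamma\ge2M$. Every vertex $z$ has a light pair to $K$, and if it has at least two, then $s_K(z)\ge k+1$.
\end{claim}

\begin{claimproof}
Suppose that $z$ has exactly $j$ light pairs to $K$. By Claim~\ref{cl:cost}, we have $j\ge1$, and one of these pairs has $a\le jM$. Hence
\[
s_K(z)\ge(k+1-jM)+(j-1)\gamma=h+j(\gamma-M).
\]
Some $z$ has $s_K(z)\le q\Delta\le q\gamma$, and for it we obtain $(q-j)\gamma\ge(N-j)M$. As $N>q$, this forces $j<q$ and
\[
\gamma\ge\frac{N-j}{q-j}M\ge\frac{N-1}{q-1}M=\frac{q+2}2M\ge2M .
\]
For any $z$ with $j\ge2$ it follows that $s_K(z)\ge h+2\gamma-2M\ge h+\gamma=k+1$.
\end{claimproof}

Let $C_i$ be the set of vertices forming heavy pairs with all $v_j$, $j\ne i$. These sets are disjoint, and $v_i\in C_i$. Choose Euclidean vectors $P_v$ with $\langle P_u,P_v\rangle=D_{uv}$.

\begin{claim}\label{cl:clusters}
Entries inside each $C_i$ are less than $b$, and all pairs between $C_i$ and $C_j$ are heavy for $i\ne j$.
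\end{claim}

\begin{claimproof}
Let $y,y'\in C_i$, possibly equal. Take a proper $r$-coloring of $H$ with $b$ edges between two of its classes. Send these classes to $y$ and $y'$, and the others to the $v_j$ with $j\ne i$. If $A_{yy'}\ge b$, this embeds $H$, which proves the first statement.

For $y\in C_i$ we now have $\|P_y-P_{v_i}\|^2=2A_{yv_i}-A_{yy}-A_{v_iv_i}<2M$. If $y'\in C_j$ with $j\ne i$, then the Cauchy--Schwarz inequality gives
\[
D_{yy'}=\langle P_y-P_{v_i},\,P_{y'}-P_{v_j}\rangle<2M\le\gamma .
\]
So $yy'$ is heavy.
\end{claimproof}

It remains to show that the set $R$ of vertices outside $\bigcup_iC_i$ is empty. Every transversal $K'$ of $C_1,\dots,C_q$ is a heavy clique. A vertex $y\in R$ has at least two light pairs to $K'$. Indeed, if its only light pair went to the $i$-th vertex of $K'$, then Claim~\ref{cl:clusters} applied to $K'$ would show that $yv_j$ is heavy for all $j\neq i$, so $y\in C_i$. Thus $s_{K'}(y)\ge k+1$ by Claim~\ref{cl:gap}.

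Let $c_i$ be the $x$-weighted mean of the vectors $P_v$ with $v\in C_i$. Averaging over $K'$ gives $\sum_i\langle c_i,P_y\rangle\ge k+1$ for $y\in R$, where all terms are nonnegative. The $c_i$ are pairwise orthogonal, and $0<\|c_i\|^2\le k$. Put
\[
\bar P=\sum_vx_vP_v\qquad\text{and}\qquad u=\Delta\sum_i\frac{c_i}{\|c_i\|^2}.
\]
Since $\langle\bar P,P_v\rangle=\Delta$ for all $v$, the vector $\bar P-u$ is orthogonal to every $c_i$. Therefore
\[
0\le\|\bar P-u\|^2=\langle\bar P-u,\bar P\rangle=\sum_{y\in R}x_y\bigl(\Delta-\langle u,P_y\rangle\bigr)\le-\frac\Delta k\sum_{y\in R}x_y .
\]
Hence $R$ is empty, and $A$ is the join of the patterns $A[C_i]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ESS}]
The Lagrangian of the join of $B_1,\dots,B_q$ is $k-\bigl(\sum_i1/(k-\lambda(B_i))\bigr)^{-1}$, which increases with $k$. Let $k^*$ be the least $k\ge h$ for which it is at least $h-1$ for some tuple in $\mathcal B(H)$. The Lagrangian is always at most $k-(k-b+1)/q$, which gives the lower bound on $k^*$. The tuple of $q$ copies of the pattern $(m-1)$ lies in $\mathcal B(H)$, and this gives the upper bound.

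Let $G$ be extremal. By Proposition~\ref{prop:structure}, there is a set $X$ of at most $C$ vertices such that $G-X$ is a blow-up of an optimal pattern $A$. Suppose that $A=(h-1)$. No vertex of $X$ has multiplicity at least $h$ to $|H|$ vertices outside $X$, as this would give a multicolored $H$. By Lemma~\ref{lem:mindeg}, every vertex therefore has multiplicity exactly $h-1$ to all but $O(1)$ vertices. So any pair of multiplicity at least $h$ would extend to a multicolored $H$. Hence $G=(h-1)K_n$.

If $k<k^*$, then no join is optimal, and (1) follows from Lemma~\ref{lem:join}. If $k\ge k^*$, then some free join has Lagrangian at least $h-1$ and diagonal entries less than $b$. Its best blow-up has at least $(h-1)n^2/2-(b-1)n/2-O(1)$ edges. This exceeds $(h-1)\binom n2$ for large $n$, because $b<h$. So $A$ is a join, which gives (2), including \eqref{eq:formula}.
\end{proof}

\begin{remark}\label{rmk:critical}
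For color-critical $H$ we have $m=b=1$, so $k^*=\lceil\frac{r-1}{r-2}(h-1)\rceil$. In this case the exceptional vertices are easy to remove, and one obtains the formula conjectured in \cite{KSSV}. Let $k\ge k^*$. By Lemma~\ref{lem:mindeg}, the parts have size $n/q+O(1)$. For an exceptional vertex $z$, let $\tau_i$ be its $|H|$-th largest multiplicity to the $i$-th part. The same lemma gives $\sum_i\tau_i\ge(q-1)k$.

If all $\tau_i\ge1$, then all but the smallest are at least $\lceil h/2\rceil$. One end of a critical edge has degree at most $\lceil h/2\rceil$, and placing it at $z$ gives a multicolored $H$. So some $\tau_i=0$, and $z$ has multiplicity $k$ to all but $O(1)$ vertices outside the $i$-th part. Add $z$ to that part. Any edge inside a part would now extend to a multicolored $H$, so $G$ consists of $k$ copies of the $q$-partite Tur\'an graph.
\end{remark}

\section{Concluding remarks}

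The algorithm in Theorem~\ref{thm:exact} relies on exhaustive search, and the proof gives no reasonable bound on $C$ or $n_0$. It would be interesting to know how large an optimal pattern can be in terms of $e(H)$. We also do not know whether the exceptional vertices in Theorem~\ref{thm:ESS} are ever needed.

Throughout, $k$ is fixed and $n$ is large. Some restriction of this kind is unavoidable, since for $k\ge\binom n2+h$ the problem is the classical Tur\'an problem. The question from \cite{CKLLS} of how fast $k$ may grow with $n$ before the extremal multigraphs change remains open. For complete multipartite $H$, comparing the known constructions suggests that the change occurs when $k$ has order $n^2/\ex(n,K_{s,t})$, where $s$ and $t$ are the two smallest part sizes and $st\ge2$.

\end{document}
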